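\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Out{Out}
\DeclareMathOperator\Mon{Mon}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\Nm{Nm}
\DeclareMathOperator\HG{H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\oF}{\overline F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Monodromy groups of rational compositions]{Compositions of rational functions with large monodromy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f=f_1\circ\cdots\circ f_r$ be a composition of rational functions of degrees $d_i\geq5$ with alternating or symmetric monodromy. For polynomial $f_i$, K\"onig, Neftin and Rosenberg proved that the monodromy group of $f$ contains $A_{d_r}\wr\cdots\wr A_{d_1}$. We extend this to rational functions. If all $d_i\geq11$, it fails precisely when two consecutive factors belong to one explicit family, and the bound $11$ is optimal. Any further exception comes from the icosahedral quintic or from two factors of degree at most $40$, which is also optimal. Iterates are never exceptional. Whenever the containment holds, we determine the monodromy group exactly.
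\end{abstract}
\maketitle

\section{Introduction}

The monodromy group $\Mon(f)=\Gal(f(x)-t,F(t))$ of a rational function $f$ over a field $F$ of characteristic $0$ controls the decompositions of $f$ and the factorization of its fibers. In arithmetic dynamics, the groups $\Mon(f^{\circ n})$ are the generic images of arboreal Galois representations. For a composition $f=f_1\circ\cdots\circ f_r$ with $\deg f_i=d_i$, the group $\Mon(f)$ acts on the tree of successive preimages of $t$. A labeling of this tree embeds it in $[S_{d_i}]_{i=1}^r:=S_{d_r}\wr\cdots\wr S_{d_1}$, and one would like to know how much of that group it fills.

K\"onig, Neftin and Rosenberg \cite[Theorem 1.1]{KNR} proved that if the $f_i$ are \emph{polynomials} with $d_i\geq5$ and $\Mon(f_i)\in\{A_{d_i},S_{d_i}\}$, then $\Mon(f)$ has a subgroup isomorphic to $[A_{d_i}]_{i=1}^r$. Behajaina, K\"onig and Neftin \cite{BKN} have since treated compositions of two arbitrary indecomposable polynomials. Both papers depend on Ritt's theorems and on total ramification at infinity. For rational functions, iterated monodromy groups were computed for dynamical Belyi maps in \cite{BEK}, and recently by Juul \cite{Juul} for functions with group $S_d$ that satisfy certain parity conditions.

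The authors of \cite{KNR} expected their obstructions to largeness to vanish for many rational functions. We determine when they do. Call two pairs $(g,h)$ and $(\mu_0\circ g\circ\mu_1^{-1},\ \mu_1\circ h\circ\mu_2)$ \emph{equivalent} if the $\mu_j\in\oF(x)$ have degree $1$. Containment of $[A_{d_i}]_{i=1}^r$ always refers to a suitable labeling of the tree.

\begin{theorem}\label{thm:A}
Let $f=f_1\circ\cdots\circ f_r$, where $f_i\in F(x)$ has degree $d_i\geq11$ and $\Mon(f_i)\in\{A_{d_i},S_{d_i}\}$. Then $\Mon(f)$ contains $A_{d_r}\wr\cdots\wr A_{d_1}$ if and only if no pair $(f_i,f_{i+1})$ is equivalent to
\begin{equation}\label{eq:family}
\Bigl(x^a(x-1)^{d-a},\ \frac{x^a-\zeta}{x^d-\zeta}\Bigr),\qquad 0<a<d,\quad \gcd(a,d)=1,\quad \zeta\in\oF^\times .
\end{equation}
The assertion is false with $10$ in place of $11$.
\end{theorem}

In the whole range $d_i\geq5$ of \cite{KNR}, the exceptions are limited as follows. We call a function \emph{icosahedral} if it agrees with $x^3(x^2+5x+40)$ up to composition with degree $1$ functions over $\oF$.

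\begin{theorem}\label{thm:B}
Let $f$ be as in Theorem \ref{thm:A}, but assume only $d_i\geq5$. If $\Mon(f)$ does not contain $A_{d_r}\wr\cdots\wr A_{d_1}$, then for some $i$ one of the following holds:
\begin{enumerate}
\item[(a)] $(f_i,f_{i+1})$ is equivalent to a pair \eqref{eq:family};
\item[(b)] $\min(d_i,d_{i+1})=5$, and $f_i\circ f_{i+1}$ has an icosahedral left factor over $\oF$;
\item[(c)] $\min(d_i,d_{i+1})\leq10$ and $\max(d_i,d_{i+1})\leq40$.
\end{enumerate}
Neither bound in (c) can be lowered, and (b) occurs with unbounded degrees.
\end{theorem}

We do not list the pairs in (c) individually. None of the exceptions affects iteration:

\begin{cor}\label{cor:iterates}
Let $f\in F(x)$ have degree $d\geq5$ and monodromy group $A_d$ or $S_d$. Then $\Mon(f^{\circ n})$ contains the $n$-fold wreath power $[A_d]^n$ for every $n$. If $F=\Q$, then for each $n$ so does $\Gal(f^{\circ n}(x)-a,\Q)$, for all $a$ in a Hilbert subset of $\Q$.
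\end{cor}

Our last result replaces the containment by an equality. Put $x_r:=x$, $x_{i-1}:=f_i(x_i)$ and $F_i:=F(x_i)$. Let $\delta_i\in F_{i-1}^\times/F_{i-1}^{\times2}$ be the discriminant of $F_i/F_{i-1}$. Starting from $V_r:=1$, define finite subgroups of $F_{i-1}^\times/F_{i-1}^{\times2}$ by
\begin{equation}\label{eq:UV}
U_i:=\{u: \text{the image of $u$ in $F_i^\times/F_i^{\times2}$ lies in }V_i\},\quad
V_{i-1}:=\langle\delta_i,\Nm_{F_i/F_{i-1}}V_i,U_i\rangle .
\end{equation}

\begin{theorem}\label{thm:C}
Suppose all $d_i\geq5$ and $\Mon(f)$ contains $W:=[A_{d_i}]_{i=1}^r$. Then
\[
[\Mon(f):W]=|V_0|\cdot\prod_{i=1}^{r-1}\bigl(|V_i|/|U_i|\bigr)^{d_1\cdots d_{i-1}(d_i-1)} .
\]
\end{theorem}

Theorem \ref{thm:exact} gives defining equations for the group itself. These results apply to all polynomials in \cite[Theorem 1.1]{KNR}, and to all iterates in Corollary \ref{cor:iterates} with no parity condition. Descriptions of locally alternating tree groups by sign conditions appear in the work of Radu \cite{Radu}, and in \cite{BEK,Juul}.

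\subsubsection*{Fiber products of genus zero}
Arguments close to those of \cite{KNR} show that largeness fails only if it fails for two consecutive factors. Apart from one case in degree $7$, such a failure comes from a genus $0$ component of a curve $g(x)=u(y)$. The main work is to find these curves.

The form $\gcd(a,b)$ is positive definite, as follows from Smith's determinant \cite{Smith}. We deduce that one of the two functions, say $u$, is such that the curve $(u(x)-u(y))/(x-y)=0$ has genus at most $1$. Such functions are called wild by Pakovich, who points out that they have not been classified \cite{Pak2}. Polynomials with a genus $0$ component were studied by Avanzi and Zannier \cite{AZ}, where $x^a(x-1)^b$ already appears. For sufficiently large degree, the possible ramification is restricted by Neftin and Zieve \cite{NZ}. We prove that in degree at least $11$ the functions $x^a(x-1)^b$ are the only wild ones with alternating or symmetric monodromy. The bound $40$ is obtained by refining an orbifold estimate of Pakovich \cite{Pak1}.

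The proofs use neither the classification of finite simple groups nor a computer.

\section{Preliminaries}\label{sec:prelim}

We call $f\in F(x)$ \emph{full} if $d:=\deg f\geq5$ and $\Mon(f)\supseteq A_d$. The monodromy group over $\oF$ is a nontrivial normal subgroup of the one over $F$, so fullness can be tested over $\oF$. Ramification is always taken over $\oF$.

\subsection{Ramification}\label{sec:ram}
For a partition $\lambda$ of $d$, or a permutation of cycle type $\lambda$, let $\ell(\lambda)$ be the number of parts and $\ind\lambda:=d-\ell(\lambda)$ its index. Let $c(\lambda)$ be the gcd of the parts, and $N_k(\lambda)$ the number of parts divisible by $k$. Write $E_f(P)$ for the partition formed by the ramification indices of $f$ over $P$. The Riemann--Hurwitz formula reads $\sum_P\ind E_f(P)=2d-2$.

Let $f$ be full. Then $f$ has at least three branch points. The numbers $c(E_f(P))$ are pairwise coprime, since otherwise $\mu\circ f$ would be a proper power for some $\mu$ of degree $1$. If the branch cycles of $f$ have orders $e_1,\dots,e_k$, then $k-2-\sum_j1/e_j>0$ unless the Galois closure has genus at most $1$. The only nonsolvable finite group acting faithfully on such a curve is $A_5$. So the exception is the ramification type $[5],[3,1^2],[2^2,1]$, that is, the icosahedral case.

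\subsection{Fiber products}
Let $g,u$ have degrees $m,n$. Let $X_{g,u}$ be the smooth projective model of the possibly reducible curve $g(x)=u(y)$, and $\chi(g,u)$ its Euler characteristic. By Abhyankar's lemma, two points over $P$ with ramification indices $a$ under $g$ and $b$ under $u$ give $\gcd(a,b)$ points of $X_{g,u}$. If $\sigma_P$ is a branch cycle of $u$ at $P$, then the projection of $X_{g,u}$ to the $x$-line has branch cycle $\sigma_P^a$ at the first of these two points. Hence
\begin{equation}\label{eq:RH}
\chi(g,u)=2n-\sum_P\sum_{a\in E_g(P)}\ind\sigma_P^a,\qquad \ind\sigma_P^a=\sum_{b\in E_u(P)}\bigl(b-\gcd(a,b)\bigr).
\end{equation}

For full $g$ of degree $d$, the curve $X_{g,g}$ consists of the diagonal and an irreducible curve $Y_g$. Denote the genus of $Y_g$ by $\gamma(g)$, so that $\chi(g,g)=4-2\gamma(g)$. Then \eqref{eq:RH} becomes
\begin{equation}\label{eq:R}
\sum_PR(E_g(P))=2d-4+2\gamma(g),\qquad R(\lambda):=\sum_{a,b\in\lambda}\bigl(b-\gcd(a,b)\bigr),
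\end{equation}
where the last sum is over ordered pairs of parts. The following count is familiar from \cite{GS,NZ}.

\begin{lemma}\label{lem:even}
If $g$ is full and $\gamma(g)\leq1$, then $g$ has at most four points of even ramification index.
\end{lemma}
\begin{proof}
Near such a point, $g$ is $z\mapsto z^e$ with $e$ even. The branch $z'=-z$ of $z^e=z'^e$ gives a fixed point of the involution $(x,y)\mapsto(y,x)$ of $Y_g$. An involution of a curve of genus at most $1$ has at most four fixed points.
\end{proof}

\begin{lemma}\label{lem:positive}
With $\varphi$ denoting Euler's function,
\[
\frac{\chi(g,g)}{m^2}+\frac{\chi(u,u)}{n^2}-\frac{2\chi(g,u)}{mn}
=\sum_P\sum_{k\geq1}\varphi(k)\Bigl(\frac{N_k(E_g(P))}{m}-\frac{N_k(E_u(P))}{n}\Bigr)^2 .
\]
In particular, if $g,u$ are full and $\chi(g,u)>0$, then $\gamma(g)\leq1$ or $\gamma(u)\leq1$.
\end{lemma}
\begin{proof}
Let $S$ be the set of all branch points of $g$ and $u$. Count the points of $X_{g,u}$ over $S$ using $\gcd(a,b)=\sum_{k\mid a,\,k\mid b}\varphi(k)$. This gives
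\[
\chi(g,u)=(2-|S|)mn+\sum_{P\in S}\sum_k\varphi(k)N_k(E_g(P))N_k(E_u(P)).
\]
The same formula, with the same $S$, holds for $(g,g)$ and $(u,u)$, and the identity follows. If $\chi(g,u)>0$, it shows that $\chi(g,g)$ or $\chi(u,u)$ is positive.
\end{proof}

\subsection{Kernels}
Let $h$ be full of degree $n$, and let $J$ be the generic fiber of $g$. The kernel $K$ of $\Mon(g\circ h)\to\Mon(g)$ is a subgroup of $S_n^J$. Following \cite{KNR}, it is \emph{large} if it contains $A_n^J$. A composition $f_1\circ\cdots\circ f_r$ of full functions is \emph{large} if the kernel $K_i$ of $\Mon(f_1\circ\cdots\circ f_i)\to\Mon(f_1\circ\cdots\circ f_{i-1})$ is large for every $i$.

If $K$ is large, then $A_n^J$ is a minimal normal subgroup of $\Mon(g\circ h)$ with trivial centralizer. It therefore lies in every nontrivial normal subgroup. In particular, largeness over $F$ and over $\oF$ are equivalent.

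\begin{lemma}\label{lem:strips}
(1) If $K\neq1$, there is a $\Mon(g)$-invariant partition $\mathcal P$ of $J$ such that $K\cap A_n^J=\prod_{p\in\mathcal P}D_p$, where $D_p\leq A_n^p$ maps isomorphically onto each coordinate in $p$.

(2) A composition $f$ of full functions is large if and only if the index of $\Mon(f)$ in $[S_{d_i}]_{i=1}^r$ is a power of $2$.
\end{lemma}
\begin{proof}
(1) (Cf.\ \cite[Proposition 3.3]{KNR}.) Each coordinate image of $K$ is a nontrivial normal subgroup of $\Mon(h)$. So $[K,K]\leq A_n^J$ maps onto every coordinate. By Scott's lemma \cite[p.~328]{Scott}, a subdirect power of a nonabelian simple group has the stated form. The partition is invariant because $K\cap A_n^J$ is normal.

(2) The index is the product of the indices $[S_{d_i}^{d_1\cdots d_{i-1}}:K_i]$. By (1), such an index is a power of $2$ exactly when $K_i$ is large.
\end{proof}

\section{Compositions that are not large}\label{sec:notlarge}
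In Sections \ref{sec:notlarge}--\ref{sec:genus} we assume, as we may, that $F=\oF$.

\subsection{Reduction to two factors}
For full functions, the next statement removes the hypothesis on Galois closures from \cite[Corollary 4.6]{KNR}. It is in the spirit of the local-to-global results of \cite{BM}.

\begin{prop}\label{prop:local}
A composition $f=f_1\circ\cdots\circ f_r$ of full functions is large if and only if every $f_i\circ f_{i+1}$ is large.
\end{prop}
\begin{proof}
If $f$ is large, restrict $K_{i+1}$ to the subtree above a vertex of level $i-1$ to see that $f_i\circ f_{i+1}$ is large.

For the converse, let $r\geq3$ and assume by induction that $f_1\circ\cdots\circ f_{r-1}$ is large. Put $L:=A_{d_r}$. For a vertex $v$ of level $r-2$, let $M_v\leq\Mon(f)$ consist of the elements that permute the children of $v$ evenly and fix all other vertices of level $r-1$. Since $K_{r-1}$ is large, $M_v$ induces $A_{d_{r-1}}$ on these children.

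The group $M_v$ is normal in the stabilizer of $v$. Its image on the subtree above $v$ is thus a nontrivial normal subgroup of $\Mon(f_{r-1}\circ f_r)$, and contains $L^{d_{r-1}}$. The elements of $M_v$ mapping into $L^{d_{r-1}}$ lie in $K_r$. Hence $K_r\neq1$, and $[K_r,K_r]$ induces all of $L^{d_{r-1}}$ above $v$. So no part of the partition $\mathcal P$ of level $r-1$ from Lemma \ref{lem:strips} contains two siblings.

Suppose a part $p$ contains vertices $w\neq w'$, and let $v$ be the parent of $w$. An element of $M_v$ moving $w$ fixes $w'$, and so preserves $p$. Then $p$ contains two siblings, a contradiction. Thus all parts are singletons and $K_r$ is large.
\end{proof}

\subsection{Two factors}
\begin{prop}\label{prop:pair}
Let $g,h$ be full of degrees $m,n$, and suppose $g\circ h$ is not large. Then one of the following holds.
\begin{enumerate}
\item $n=m-1$. If $m\neq7$, then $\gamma(g)=0$ and $h$ is the projection of $Y_g$ to the $x$-line.
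\item There is a full $u$ of degree $n$ such that $X_{g,u}$ is irreducible of genus $0$, and $h$ is its projection to the $x$-line. Moreover $A_m\times A_n\leq\Mon(g\circ h)\leq\Mon(g)\times\Mon(u)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $G:=\Mon(g\circ h)$, and let $K$ be the kernel of its action on the $m$ blocks.

Suppose $K=1$. Then a block stabilizer is $A_{m-1}$ or $S_{m-1}$, and it maps onto $\Mon(h)$. This map must be an isomorphism, so $n=m-1$. For $n\neq6$, the subgroups of index $n$ in $A_n$ and $S_n$ are point stabilizers. So a point stabilizer of $G$ is a two-point stabilizer of $\Mon(g)$, which gives (1).

Suppose $K\neq1$. As $\Mon(g)$ is primitive, Lemma \ref{lem:strips} shows that $L:=K\cap A_n^m$ is a diagonal copy of $A_n$. Let $C$ be its centralizer in $G$. The group $G/LC$ embeds in the abelian group $\Out(A_n)$, so the image of $C$ in $\Mon(g)$ contains $A_m$. An element of $C$ preserving a block centralizes $A_n$ on it, and hence fixes it pointwise. Thus $C$ has $n$ orbits, each meeting every block exactly once. They form a second block system, so $G\leq S_m\times S_n$ in the product action, and $G\supseteq C\times L\supseteq A_m\times A_n$. By L\"uroth's theorem, the second system comes from a left factor $u$ of $g\circ h$ of degree $n$. This gives (2).
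\end{proof}

\subsection{Examples}\label{sec:examples}
Let $g,u$ be full with distinct splitting fields over $F(t)$. These fields meet in an extension of degree at most $2$, so the Galois group of their compositum contains $A_m\times A_n$. If also $\chi(g,u)=2$, then $X_{g,u}$ is a rational curve, and its projection $h$ to the $x$-line is full of degree $n$. Since $\Mon(g\circ h)\leq S_m\times S_n$, the composition $g\circ h$ is not large.

Below we use Riemann's existence theorem, and Jordan's theorem that a primitive group of degree $d$ containing a cycle of prime length at most $d-3$ contains $A_d$. Permutations are composed from right to left.

\begin{example}\label{ex:family}
Let $(g,h)$ be the pair \eqref{eq:family} with $\deg h\geq5$, and put $b:=d-a$. The branch cycles of $g$ have types $[d],[a,b],[2,1^{d-2}]$, and generate $S_d$. The function $k:=x^bh$ satisfies $k-1=\zeta x^{-a}(h-1)$. Hence
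\[
g\circ k=\zeta^b\cdot g\circ h,\qquad F(h,k)=F(x^a,x^b)=F(x).
\]
If $\zeta^b=1$, then $\deg h=d-1$ and $(h,k)$ parametrizes $Y_g$. Then $\Mon(h)=S_{d-1}$ and $\Mon(g\circ h)\cong S_d$. Otherwise $\deg h=d$ and $(h,k)$ parametrizes $X_{g,u}$ for $u:=\zeta^{-b}g$, whose branch locus differs from that of $g$. In both cases $h$ is full and $g\circ h$ is not large.
\end{example}

\begin{example}\label{ex:ten}
In $S_{10}$, let
\[
\alpha=(1\,2\,3)(4\,5\,6)(7\,8\,9),\quad \beta_1=(3\,4)(6\,7)(5\ 10),\quad \beta_2=(3\,4)(6\,7)(9\ 10).
\]
Both products $\alpha\beta_j$ are $10$-cycles. So the pairs $(\alpha,\beta_j)$ define polynomials $g,u$ with the same branch points and types $[3^3,1],[2^3,1^4],[10]$. A block containing $10$ has size $1$ modulo $3$, so both groups are primitive. The commutators $\beta_j\alpha\beta_j\alpha^{-1}$ have types $[5,3,1^2]$ and $[4,3,2,1]$. Each has a $3$-cycle as a power, so both groups are $S_{10}$. The two types differ and all automorphisms of $S_{10}$ are inner, so the splitting fields are distinct. By \eqref{eq:RH}, $\chi(g,u)=20-6-12=2$. We obtain a composition of degrees $(10,10)$ that is not large. It is not of the form \eqref{eq:family}, as no branch cycle of $g$ is a transposition.
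\end{example}

\begin{example}\label{ex:forty}
In $S_{40}$, let $\alpha=(1\,2\,3\,4\,5)(6\,7\,8\,9\ 10)\cdots(36\ 37\ 38\ 39\ 40)$ and
\begin{align*}
\beta={}&(1\ 8)(2\ 39)(4\ 31)(5\ 25)(6\ 40)(9\ 15)(10\ 16)(11\ 24)\\
&(13\ 17)(18\ 23)(20\ 26)(21\ 34)(22\ 27)(29\ 33)(30\ 36)(32\ 38).
\end{align*}
These generate a transitive subgroup of $A_{40}$, and $\alpha\beta$ has type $[4^{10}]$. The indices add up to $32+16+30=78$, so we obtain a rational function $g$ of degree $40$. The element $(\alpha^2\beta)^4\alpha^3\beta$ has type $[23,7,5,3,1^2]$. Thus the group contains a $23$-cycle, is primitive, and equals $A_{40}$.

Let $u=x^4(x-1)$, and place the branch points of $g$ at the branch points of $u$ of the same orders $5,2,4$. Only the eight fixed points of $\beta$ contribute to \eqref{eq:RH}, so $\chi(g,u)=10-8=2$. We obtain a composition of degrees $(40,5)$ with group $A_{40}\times S_5$. This group has no quotient $A_5$, so the composition has no icosahedral left factor.
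\end{example}

\begin{example}\label{ex:ico}
Let $u$ be icosahedral and $m=60j+1$ a prime. Let the three branch cycles of $u$ act on $j$ regular orbits of $A_5$ and one fixed point. For each regular orbit, add two branch points with the same branch cycle, a transposition joining the orbit to the fixed point. The total index is $118j+2j=2m-2$. So we obtain a rational function $g$ with $\Mon(g)=S_m$. Here $\chi(g,u)=10-(4+2+2)=2$, which gives a composition of degrees $(m,5)$ that is not large.
\end{example}

\section{Main theorem and consequences}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $g,h$ be full of degrees $m,n$, and suppose $g\circ h$ is not large. Then
\begin{enumerate}
\item[(a)] $(g,h)$ is equivalent to a pair \eqref{eq:family}; or
\item[(b)] $\min(m,n)=5$ and $g\circ h$ has an icosahedral left factor; or
\item[(c)] $\min(m,n)\leq10$ and $\max(m,n)\leq40$.
\end{enumerate}
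Moreover, $g$ and $h$ have different ramification types.
\end{theorem}

The proof rests on four propositions, proved in Section \ref{sec:genus}. All functions in them are assumed to be full.

\begin{prop}\label{prop:wild}
If $\deg u\geq11$ and $\gamma(u)\leq1$, then up to composition with degree $1$ functions, $u=x^a(x-1)^b$ with $\gcd(a,b)=1$.
\end{prop}

\begin{prop}\label{prop:trinomial}
Let $u=x^a(x-1)^b$ with $a+b\geq11$. If $\chi(g,u)=2$, then $g$ is a constant multiple of $u\circ\mu$ for some $\mu$ of degree $1$.
\end{prop}

\begin{prop}\label{prop:forty}
Suppose $\deg u\leq10$, $\gamma(u)\leq1$, and $u$ is not icosahedral. If $\chi(g,u)=2$, then $\deg g\leq40$.
\end{prop}

\begin{prop}\label{prop:same}
In case (2) of Proposition \ref{prop:pair}, if $m=n$ then $\gamma(h)>\gamma(g)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:pair}. In its case (1), we have (c) if $m\leq10$. If $m\geq11$, then Proposition \ref{prop:wild} and Example \ref{ex:family} give (a) with $\zeta=1$.

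In case (2) we have $\chi(g,u)=2$. By Lemma \ref{lem:positive}, one of $g,u$ has $\gamma\leq1$. If that function has degree at most $10$, then (b) or (c) holds by Proposition \ref{prop:forty}. Otherwise, Propositions \ref{prop:wild} and \ref{prop:trinomial} allow us to change coordinates so that $g=x^a(x-1)^b$ and $u=\zeta^{-b}g$ for some $\zeta$. Here $\zeta^b\neq1$ since $X_{g,u}$ is irreducible, and (a) follows from Example \ref{ex:family}.

The ramification type determines the degree and, by \eqref{eq:R}, the value of $\gamma$. So the last assertion follows from Proposition \ref{prop:same}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A}, \ref{thm:B} and Corollary \ref{cor:iterates}]
Over any $F$, a large composition satisfies $\Mon(f)\supseteq[A_{d_i}]_{i=1}^r$ by Theorem \ref{thm:exact} below. Conversely, if $\Mon(f)$ has a subgroup isomorphic to $[A_{d_i}]_{i=1}^r$, then $f$ is large by Lemma \ref{lem:strips}(2). The two theorems now follow from Proposition \ref{prop:local}, Theorem \ref{thm:main} and the examples in \S\ref{sec:examples}. The corollary follows in the same way from the last assertion of Theorem \ref{thm:main}, together with Hilbert's irreducibility theorem.
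\end{proof}

\section{Fiber products of small genus}\label{sec:genus}

\subsection{Wild functions}
For a nontrivial partition $\lambda$ of $d$, abbreviate $\ell(\lambda)$, $\ind\lambda$, $c(\lambda)$, $R(\lambda)$ to $\ell,i,c,R$, and put
\[
w:=3\ell-d=2d-3i .
\]
Call $\lambda$ \emph{involutive} if $\lambda=[2^s,1^{d-2s}]$. In that case $i=s$ and $R=s(d-2s)$.

\begin{lemma}\label{lem:partition}
(1) $R$ is a multiple of $c$, and $R\geq d-c\ell$. If $c=1$, then $R-i$ is $0$ or at least $\ell-2$. If $c=1$, $R=i$ and $\ell\geq3$, then $\lambda=[q^{\ell-1},1]$ for some $q$.

(2) If $\lambda$ is not involutive and has at most four even parts, then $2R-wi$ is $0$ or at least $3$.
\end{lemma}
\begin{proof}
(1) Dividing all parts by $c$ divides $R$ by $c$, so assume $c=1$. Then $N_k\leq\ell-1$ for $k>1$. From $d=\sum_k\varphi(k)N_k$ and $R=\ell d-\sum_k\varphi(k)N_k^2$ we get
\[
R-i=\sum_{k>1}\varphi(k)N_k(\ell-1-N_k).
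\]
Each term is $0$ or at least $\ell-2$. Suppose all terms vanish and $\ell\geq3$. Then the largest part $q$ divides $\ell-1$ parts, so these equal $q$. The remaining part $a$ is coprime to $q$. If $a>1$, then $N_a=1$ gives a nonzero term. So $a=1$.

(2) Write $\lambda=[1^p,2^s,\nu]$, where $\nu$ has $j\geq1$ parts, all at least $3$. Let their sum be $3j+y$, and let $\varepsilon\leq\min(j,y)$ of them be even. Then $i=s+2j+y$, $w=2p+s-y$ and $R=pi+s(3j+y-2\varepsilon)+R(\nu)$. Hence
\[
2R-wi=s(4j+2y-4\varepsilon-s)+y(2j+y)+2R(\nu).
\]
If $y=0$, this equals $s(4j-s)$ with $s\leq4$, which is $0$ or at least $3$. If $y\geq1$, the second summand is at least $3$. The first is then negative only if $4j+2y-4\varepsilon=2$ and $s\geq3$. This forces $\nu=[4]$ and $s=3$, and the total is $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wild}]
Let $d:=\deg u$, and consider the partitions $E_u(P)$ at the branch points. They satisfy
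\begin{equation}\label{eq:budget}
\sum R\leq2d-2=\sum i
\end{equation}
by \eqref{eq:R}, and have at most four even parts in total by Lemma \ref{lem:even}. Note that $c>1$ implies $w\leq0$. This is clear if $c\geq3$, while if $c=2$ then $\ell\leq4$ and $d\geq12$.

\smallskip\noindent\emph{Case A: two partitions $\lambda_1,\lambda_2$ have $c_1,c_2>1$.}
Then $c_1,c_2$ are coprime divisors of $d$, so $d\geq12$ and $2\leq\ell_j\leq d/3$. The remaining partitions have total index $I:=\ell_1+\ell_2-2\geq2$. Each of them has $w\geq2d-3I>0$, and hence $c=1$.

Suppose $I=2$. Then $R_1+R_2\geq2d-2(c_1+c_2)\geq d-4$, and the remaining partitions contribute at least $2d-8$. This contradicts \eqref{eq:budget}, so $I\geq3$.

Suppose a remaining partition is involutive with $s\geq3$. Then $c_1,c_2$ are odd, so $d\geq15$ and $s(d-2s)\geq2d-3$. All other values of $R$ therefore add up to at most $1$. Hence $R_1=R_2=0$ and $\ell_j=d/c_j$, so $I\geq c_1+c_2-2\geq6$. The other remaining partitions then contribute at least $I-s\geq2$, a contradiction.

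It follows, by Lemma \ref{lem:partition}(2) or directly when $s\leq2$, that each remaining partition has $R\geq i(d-3I/2)$. Together they contribute at least $I(d-3I/2)$. For $3\leq I\leq2d/3-3$, this is at least $3d-27/2>2d-2$. Thus $\ell_1+\ell_2>2d/3-1\geq d/3+d/4$. This forces, say, $c_1=2$ and $\ell_1\leq4$, and then $d=12$, $c_2=3$, $\ell_1=\ell_2=4$. Now $\lambda_1$ is $[6,2^3]$ or $[4^2,2^2]$, so $R_1\geq8$. As $I=6$, we get $\sum R\geq8+18>22$. So Case A does not occur.

\smallskip\noindent\emph{Case B: at most one partition has $c>1$.}
Let $\lambda$ be a partition of least index $i$, and let $w$ refer to $\lambda$. Since $3i\leq2d-2$, we have $w\geq2$ and $c(\lambda)=1$. The other partitions with $c=1$ have total index at least $\max(i,d-1-i)$, and each has $R$ at least its index. Hence
\begin{equation}\label{eq:two}
R(\lambda)\leq2d-2-i\qquad\text{and}\qquad R(\lambda)\leq d-1+i .
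\end{equation}

Suppose first that $\lambda$ is not involutive, so $i\geq2$. Substituting $R(\lambda)\geq wi/2$ and $2d=3i+w$ in \eqref{eq:two} gives
\[
(w-4)(i-2)\leq4,\qquad(w-5)(i-1)\leq3 .
\]
If $w\geq5$, these imply that the even number $3i+w$ is at most $20$, contrary to $d\geq11$. Hence $w\leq4$ and $i\geq6$. So no partition is involutive, and since $4i>2d-2$ there are exactly three branch points. Their values of $w$ are at most $4$, congruent modulo $3$, and add up to $6$. They are therefore
\[
(4,4,-2),\quad(3,3,0),\quad(4,1,1)\quad\text{or}\quad(2,2,2).
\]
In the first case $\sum R\geq4i>3i+2=2d-2$. In the second case $i$ is odd, so Lemma \ref{lem:partition}(2) gives $\sum R\geq3i+3>2d-2$. In the last two cases all partitions have $c=1$, so by \eqref{eq:budget} each has $R$ equal to its index. Each is then $[q^{\ell-1},1]$ with $\ell\geq4$, $q\geq3$ and $2-(q-3)(\ell-1)>0$, that is, with $q=3$. But then $\Mon(u)$ is a quotient of the solvable $(3,3,3)$ triangle group, a contradiction.

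Thus $\lambda=[2^s,1^{d-2s}]$ with $s\leq4$, and \eqref{eq:two} gives $(s-1)(d-1)\leq2s^2$. So $s=1$ or $(s,d)=(4,11)$. In the latter case the other partitions have total index $16$, while their values of $R$ add up to at most $8$. One of them therefore has $c>1$ and equals $[11]$. By the minimality of $i=4$, there is exactly one more, of index $6$. It has $R\geq12$ by Lemma \ref{lem:partition}(2), a contradiction.

Finally let $s=1$. The other partitions with $c=1$ have total index at least $d-2$, and their values of $R$ add up to at most $d$. If there were two of them, one would have $\ell\geq d/2>5$, with $R$ exceeding its index by at most $2$. By Lemma \ref{lem:partition}(1) it would be $[2^{\ell-1},1]$, which has too many even parts. Hence $u$ has exactly three branch points. The two partitions other than $\lambda$ have three parts in total, so they are $[d]$ and $[a,b]$, with $\gcd(a,b)=1$ by \S\ref{sec:ram}.
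\end{proof}

\subsection{Fiber products with $x^a(x-1)^b$}
\begin{proof}[Proof of Proposition \ref{prop:trinomial}]
Let $n:=a+b$ with $a>b$, and $m:=\deg g$. Let $g$ have $p$ poles and $q$ zeros. Then $\kappa:=p+q-2\geq1$ is the total index of $g$ over the points other than $0,\infty$. Put
\[
A:=\sum_{e\in E_g(\infty)}\gcd(n,e),\qquad B:=\sum_{e\in E_g(0)}\bigl(\gcd(a,e)+\gcd(b,e)\bigr).
\]
Then $A\leq\min(m,pn)$ and, since $a,b$ are coprime, $B\leq\min(m+q,qn)$. Let $o\geq m-2\kappa$ be the number of odd ramification indices of $g$ over the third branch point of $u$. By \eqref{eq:RH},
\begin{equation}\label{eq:AB}
A+B=\kappa n+2+o\geq\kappa(n-2)+m+2 .
\end{equation}
It follows that $pn\geq A\geq\kappa(n-3)+p$ and $qn\geq B\geq\kappa(n-2)+2$. As $n\geq11$, we get $p\geq4\kappa/5$ and $q\geq(9\kappa+2)/11$. Adding these gives $34\kappa\leq100$, so $\kappa\leq2$.

Suppose $\kappa=2$, so that $p=q=2$. Since $A\geq2n-4>3n/2$, both pole orders are multiples of $n$. Thus $A=2n$ and $n\mid m$. By \eqref{eq:AB}, $m-2\leq B\leq2n$, so $m=2n$ and $B\geq2n-2$. As $a\geq6$, both zeros have order divisible by $a$. Then $a\mid2n$, which is impossible since $\gcd(a,n)=1$.

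Hence $\kappa=1$ and $A+B\geq m+n$. The partitions of $g$ over $0,\infty$ are, in some order, $[m]$ and $[a',b']$ with $a'>b'$ coprime.

Suppose $E_g(0)=[m]$. Then $A\leq m$ and $B\leq n$ are equalities, so $a'b'\mid n$ and $ab\mid m$. Thus $ab\leq m\leq a'b'+1\leq n+1$, which forces $b=1$ and $m=n-1$. Now $a'b'\leq m+1$ forces $b'=1$, and so $m-1$ divides $m+1$, a contradiction.

Thus $E_g(\infty)=[m]$. Then $A=\gcd(m,n)$ and
\[
B=\gcd(a,a')+\gcd(a,b')+\gcd(b,a')+\gcd(b,b')\leq\min(m,n)+2 .
\]
So $\gcd(m,n)\geq\max(m,n)-2$. Hence $m=n$ and $B\geq n$. If $a\neq a'$, we may assume by symmetry that $a>a'$, so $a\geq7$. The first two terms of $B$ are coprime proper divisors of $a$, and so $B\leq(a/2+2)+(b+1)<n$. Therefore $[a',b']=[a,b]$, as required.
\end{proof}

\subsection{The bound $40$}
\begin{proof}[Proof of Proposition \ref{prop:forty}]
Let $n:=\deg u$, and assume $m:=\deg g>40$. Let $u$ have branch points $P_1,\dots,P_k$, with branch cycles $\sigma_j$ of orders $e_1\leq\dots\leq e_k$. By Riemann--Hurwitz, $g$ has at least $(k-2)m+2$ points over the $P_j$. Call weights $\theta,t_1,\dots,t_k$ \emph{admissible} if
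\begin{equation}\label{eq:adm}
1\leq t_ja+\theta\ind\sigma_j^a\qquad\text{for all $j$ and all $a\geq1$.}
\end{equation}
Summing over all $j$ and $a\in E_g(P_j)$, and using \eqref{eq:RH}, we then get
\begin{equation}\label{eq:LP}
m\Bigl(k-2-\sum_jt_j\Bigr)\leq\theta(2n-2)-2 .
\end{equation}

If $\sigma_j^a$ has order $e$, then $a\geq e_j/e$. Hence $\theta=1/2$, $t_j=1/e_j$ are admissible. Put $\tau_j:=3/(2e_j)$ if a power of $\sigma_j$ is a transposition or a $3$-cycle, and $\tau_j:=1/e_j$ otherwise. Checking the six nontrivial cycle types of index at most $3$ shows that $\theta=1/4$, $t_j=\tau_j$ are admissible as well. With $\eta:=k-2-\sum1/e_j$ and $\eta':=k-2-\sum\tau_j$ we obtain
\begin{equation}\label{eq:eta}
m\eta\leq n-3,\qquad2m\eta'\leq n-5 .
\end{equation}
In particular $0<\eta<7/40$ and $\eta'<1/16$. Note that $\tau_j\leq1/4$ if $e_j\geq4$.

If $k\geq4$, the orders must be $(2,2,2,3)$. Then Lemma \ref{lem:even} gives $2n-2\leq4+2n/3$, which is false. So $k=3$, and the $\sigma_j$ have $n+2$ cycles in total.

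\smallskip\noindent\emph{The case $e_1\geq3$.} The orders are $(3,4,4)$ or $(3,3,e)$ with $4\leq e\leq6$. So $\eta\geq1/12$, and $n\geq7$ by \eqref{eq:eta}. Any two of the $\sigma_j$ then have at least five cycles, since they cannot both have type $[4^2]$. Hence no $\sigma_j$ is a $3$-cycle, and $\eta'\geq1/12$, a contradiction.

\smallskip
From now on $\sigma_1$ has type $[2^s,1^{n-2s}]$ with $s\leq4$. Then $\sigma_2,\sigma_3$ have $s+2$ cycles in total, at most $4-s$ of them of even length. If $s=1$, their types are $[n]$ and $[a,b]$ with $a,b$ coprime. Then $\eta\geq\frac12-\frac1n-\frac1{n-1}\geq\frac{n-3}{40}$, contrary to \eqref{eq:eta}. So $s\geq2$ and $\tau_1=1/2$.

\smallskip\noindent\emph{The case $e_2\geq4$.} Here $\tau_2+\tau_3>7/16$. So either $(e_2,e_3)=(4,5)$, or $e_3=6$ and $\tau_3=1/4$. In both cases there is an even cycle, so $s\leq3$.

In the first case $\eta'=1/20$, so $n=10$. The only possible types are then $[4^2,2]$ and $[5^2]$, with $s=3$, and there are too many even cycles. In the second case $\eta\geq1/12$, so $n\geq7$. All cycles of $\sigma_3$ have length at most $3$. Hence $\sigma_3$ has three cycles, $\sigma_2$ has two, and $s=3$. The cycles of $\sigma_2$ are then odd, so $\sigma_2$ has type $[5^2]$. This is impossible, as the type of $\sigma_3$ gives $n\leq9$.

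\smallskip\noindent\emph{The case $e_2=3$.} Here $e_3\geq7$ and $n\geq7$. In fact $e_3\geq8$, since no $A_n$ with $5\leq n\leq14$ is a quotient of the perfect $(2,3,7)$ triangle group \cite{Conder}. The number of cycles of $\sigma_2$ is at least $3$ and at most $s+1<n-2$. So $\tau_2=1/3$ and $\tau_3>5/48$. Also $\sigma_3$ has at most $s-1$ cycles, and thus at most two if one of them is even. Consequently either $e_3\in\{8,9\}$, or $\sigma_3$ has type $[4,3]$, $[7,2]$ or $[5,2]$.

Let $e_3\in\{8,9\}$. If $s\geq3$, then $\theta=1/6$, $t_j=1/e_j$ are admissible, and \eqref{eq:LP} gives $m\leq24$. If $s=2$, then $\sigma_2,\sigma_3$ have types $[3^3],[9]$, so $(n,\eta')=(9,1/18)$. For the types $[4,3]$ and $[7,2]$ we have $(n,\eta')=(7,1/24)$ and $(9,5/84)$. These three values contradict \eqref{eq:eta}.

There remain the types $[2^3,1],[3^2,1],[5,2]$ with $n=7$. The weights $\theta=1/6$ and $(t_j)=(1/2,1/3,1/6)$ are admissible, and \eqref{eq:LP} reads $0\leq0$. So equality holds in \eqref{eq:adm} for every $a\in E_g(P_j)$. The ramification indices of $g$ over $P_1,P_2,P_3$ therefore lie in $\{1,2\}$, $\{1,3\}$, $\{1,2,5\}$, respectively. Let $y_j$ count the ones over $P_j$, and let $z_2,z_5$ count the twos and fives over $P_3$. By \eqref{eq:RH}, $3y_1+4y_2+5y_3+4z_2+z_5=12$. Hence
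\[
m=y_3+2z_2+5z_5=60-15y_1-20y_2-24y_3-18z_2 .
\]
As $m>40$, we get $y_1+y_2+y_3+z_2\leq1$. Consider the Galois $A_5$-cover branched over $P_1,P_2,P_3$ with orders $2,3,5$. Its pullback along $g$ has at most one branch point, and so is trivial. Thus $g$ factors through this Galois cover, which is impossible for a full function.
\end{proof}

\subsection{Factors of equal degree}
\begin{proof}[Proof of Proposition \ref{prop:same}]
Assume $\gamma(h)\leq\gamma(g)$. Put $\Delta_k(P):=N_k(E_g(P))-N_k(E_u(P))$ and $Q_P:=\sum_k\varphi(k)\Delta_k(P)^2$. By Lemma \ref{lem:positive},
\[
\sum_PQ_P=4-2\gamma(g)-2\gamma(u).
\]
The natural map $Y_h\to Y_u$ has degree $m$, and its monodromy group contains $A_m$. Since unramified covers of elliptic curves are abelian, $\gamma(u)\geq1$ would give $\gamma(g)\geq\gamma(h)\geq2$, making the sum negative. Hence $\gamma(u)=0$. The sum is not $0$, since otherwise $g$ and $u$ would have the same ramification while $\gamma(g)=2$.

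Comparing degrees gives $\sum_k\varphi(k)\Delta_k(P)=0$ for each $P$, and Riemann--Hurwitz gives $\sum_P\Delta_1(P)=0$. So every $Q_P$ is even, and $Q_P=2$ only if $\Delta_1(P)=-\Delta_2(P)=\pm1$. It follows that $\sum_PQ_P=4$ and $\gamma(h)=\gamma(g)=0$. Recovering the parts from the $N_k$ by M\"obius inversion, we find two possibilities.
\begin{enumerate}
\item[(i)] $Q_P=2$ at two points. At one of them $E_g(P)$ arises from $E_u(P)$ by replacing $[2]$ with $[1^2]$, and at the other by the reverse replacement.
\item[(ii)] $Q_P=4$ at one point. There $\Delta_1=0$ and $\Delta_2$ is even, so the nonzero $\Delta_k$ are $1$ and $-1$, at two indices in $\{3,4,6\}$. The two partitions differ by one of the exchanges $[4,1]\leftrightarrow[3,2]$, $[6,1]\leftrightarrow[4,3]$, $[6,1^2]\leftrightarrow[3^2,2]$. In particular $c(E_u(P))=1$.
\end{enumerate}

As $\gamma(h)=0$, formula \eqref{eq:R} and Lemma \ref{lem:partition}(1) show that some branch cycle of $h$ has $c>1$. It has the form $\sigma_P^a$ with $a\in E_g(P)$ and $\sigma_P$ of type $E_u(P)$. Then $c(E_u(P))>1$. Also $a$ is not a part of $E_u(P)$, because $\sigma_P^a$ has no fixed point. This can happen only at the first point in (i), with $a=1$. But there the part $1$ occurs twice in $E_g(P)$. So $h$ has two branch points with the same value $c>1$, contrary to \S\ref{sec:ram}.
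\end{proof}

\section{Splitting and the exact group}\label{sec:split}

Let $F$ again be any field of characteristic $0$, and keep the notation \eqref{eq:UV}. Put $d:=d_1$, $G:=\Mon(f)$ and $W:=[A_{d_i}]_{i=1}^r$. Let $H:=\Mon(f_2\circ\cdots\circ f_r)$, viewed as a Galois group over $F_1$. Write $\psi_v$ for the quadratic character attached to a square class $v$. Since $F_1/F_0$ has no quadratic subextension, $U_1$ embeds in $V_1$.

\begin{theorem}\label{thm:exact}
Let $f=f_1\circ\cdots\circ f_r$ be a large composition of full functions. For a suitable labeling of the tree:
\begin{enumerate}
\item $G$ contains $W$, and the normal closure of $W$ in $G$ is $[G,G]$.
\item $G/[G,G]$ is an elementary abelian $2$-group with characters $\psi_v$, $v\in V_0$.
\item $|[G,G]|=|A_d|\cdot|[H,H]|^d\cdot(|V_1|/|U_1|)^{d-1}$.
\item $G$ consists of the $(h_1,\dots,h_d)\pi\in H\wr S_d$ such that $\psi_u(h_1)=\dots=\psi_u(h_d)$ for all $u\in U_1$, and
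\[
\psi_u(h_1)\cdot\prod_{j=1}^d\psi_v(h_j)\cdot\sgn(\pi)^\varepsilon=1
\]
whenever $u\in U_1$, $v\in V_1$, $\varepsilon\in\{0,1\}$ and $u\cdot\Nm_{F_1/F_0}(v)\cdot\delta_1^\varepsilon$ is a square in $F_0$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:C} follows from (2) and (3) by induction on $r$. A subgroup isomorphic to $W$ is already provided by \cite[Proposition 7.1]{KNR}. As there, we use Shapiro's lemma and the double cover of $A_d$.

\begin{lemma}\label{lem:module}
Let $d\geq5$, and let $M=\FF_2^d$ be the permutation module.
\begin{enumerate}
\item The span of the operators $1+\alpha$ on $M$, for $\alpha\in A_d$, contains $T_{ij}:=1+(i\,j)$ for all $i\neq j$.
\item $\HG^1(A_d,Q)=0$ for every quotient $Q$ of a finite direct power of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On $M$ we have
\[
T_{12}+T_{34}=1+(1\,2)(3\,4),\qquad T_{12}+T_{13}+T_{23}=(1\,2\,3)+(1\,3\,2),
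\]
and both right-hand sides lie in the span. As $d\geq5$, the first relation and its conjugates make all $T_{ij}$ congruent modulo the span. The second then shows that they lie in it.

(2) By (1), a submodule containing a nonconstant vector contains all vectors of sum $0$. So the nonzero quotients of $M$ are $\FF_2$, $M$ and $M/\FF_2$, and by filtering $Q$ it suffices to treat these. We have $\HG^1(A_d,\FF_2)=0$, and $\HG^1(A_d,M)=\HG^1(A_{d-1},\FF_2)=0$ by Shapiro's lemma. Hence $\HG^1(A_d,M/\FF_2)$ embeds in the kernel of the restriction $\HG^2(A_d,\FF_2)\to\HG^2(A_{d-1},\FF_2)$. The only nonzero class on the left is that of the double cover. It restricts nontrivially, because double transpositions lift to elements of order $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
We use induction on $r$, with $H=1$ when $r=1$. Label the subtree above the vertex $1$ of level one so that (1) and (2) hold for $H$ and $W':=[A_{d_i}]_{i=2}^r$. Transport this labeling to the other subtrees by elements of $G$. Then $G\leq H\wr S_d$, and the stabilizer $G_1$ of the vertex $1$ maps onto the first copy of $H$.

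By Lemma \ref{lem:strips}(2), the index of $G$ in $H\wr S_d$ is a power of $2$. The first copy of $H$ is subnormal in $H\wr S_d$, so it meets $G$ in a subgroup of $2$-power index. This subgroup is normalized by $G_1$, hence normal in $H$. It therefore contains the perfect group $W'$ and its normal closure $[H,H]$. Thus $G\supseteq[H,H]^d$. Write $B:=H/[H,H]$ additively, and put $\overline G:=G/[H,H]^d\leq B\wr S_d$.

Let $D:=\overline G\cap B^d$. Modulo $D$, the preimage of $A_d$ in $\overline G$ is a complement to $B^d/D$ in $(B^d/D)\rtimes A_d$. By Lemma \ref{lem:module}(2), it is conjugate to the standard complement under $B^d$. After relabeling by an element of $H^d$, we have $A_d\leq\overline G$. Hence $G\supseteq[H,H]^d\rtimes A_d\supseteq W$.

Let $B_0\leq B$ be spanned by all $b_i+b_j$ with $b\pi\in\overline G$, where $b=(b_1,\dots,b_d)$. Let $\Gamma\supseteq\overline G$ be the group of all $b\pi\in B\wr S_d$ whose entries $b_j$ are congruent modulo $B_0$. The homomorphism
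\[
\Theta:\Gamma\to(B/B_0)\times B\times\{\pm1\},\qquad b\pi\mapsto\Bigl(b_1+B_0,\ \sum_jb_j,\ \sgn\pi\Bigr)
\]
has kernel $N:=\{b\in B_0^d:\sum_jb_j=0\}\rtimes A_d$.

For $b\pi\in\overline G$ and $\alpha\in A_d$, the normal closure of $A_d$ in $\overline G$ contains $b\alpha b^{-1}\alpha^{-1}=(1+\alpha)b$. By Lemma \ref{lem:module}(1) it contains $T_{ij}b$, the vector with entry $b_i+b_j$ in positions $i,j$ and $0$ elsewhere. These vectors and $A_d$ generate $N$, so this normal closure equals $N$. The normal closure of $W$ in $G$ contains $[H,H]^d$, since $G_1$ maps onto $H$. It is thus the preimage of $N$. As $W$ is perfect and $\overline G/N$ is elementary abelian, this preimage is $[G,G]$. This proves (1) and the first half of (2).

By induction, the characters of $B$ are the $\psi_v$ with $v\in V_1$. We claim that those trivial on $B_0$ are exactly the $\psi_u$ with $u\in U_1$. If $\psi_v$ is trivial on $B_0$, then $b\pi\mapsto\psi_v(b_1)$ is a quadratic character of $G$ that restricts to $\psi_v$ on $G_1$. So $v$ comes from $F_0$, that is, from $U_1$. Conversely, let $u\in U_1$. Then $\sqrt u$ lies in the splitting field of $f(x)-t$, and defines a character of $G$ extending $\psi_u$ on $G_1$. This character is trivial on $[G,G]$, hence on $(\beta,\beta,0,\dots,0)\in N$ for all $\beta\in B_0$. So $\psi_u(\beta)=1$, proving the claim. In particular $|B_0|=|V_1|/|U_1|$, which gives (3).

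The characters of the target of $\Theta$ are now indexed by the triples $(u,v,\varepsilon)\in U_1\times V_1\times\{0,1\}$. On $G$, the character $\prod_j\psi_v(b_j)$ is the corestriction of $\psi_v$. Under Kummer theory it corresponds to $\Nm_{F_1/F_0}(v)$, while $\sgn\pi$ corresponds to $\delta_1$. So $(u,v,\varepsilon)$ pulls back to the character of $G$ attached to $u\cdot\Nm_{F_1/F_0}(v)\cdot\delta_1^\varepsilon$. Since $\Theta$ embeds $G/[G,G]$ in its target, every character of $G/[G,G]$ arises this way, which completes (2). Finally, $\overline G$ contains $\ker\Theta$. It is therefore cut out in $\Gamma$ by the characters $(u,v,\varepsilon)$ that are trivial on it, and this is (4).
\end{proof}

\end{document}
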